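# Controller synthesis for stochastic games and full Frequency LTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency LTL (fLTL) adds to LTL an operator that bounds the long-run fraction of positions at which a subformula holds. Controller synthesis is known to be decidable for fragments of this logic on Markov decision processes, and it is undecidable against an adversarial environment. We show that the problem can be solved for the whole logic and all turn-based stochastic games once the frequency bounds may be relaxed by an arbitrarily small $\varepsilon>0$. Our algorithm constructs a controller that satisfies the relaxed formula with at least the optimal probability of the original one. For all but finitely many shifts of the bounds, it yields the exact optimum and an optimal controller. The solution rests on a way of stretching a strategy from one finite horizon to all longer ones.

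## 1 Introduction

Stochastic games describe a controller whose environment is partly random and partly hostile. They contain both Markov decision processes (MDPs) and the two-player games of reactive synthesis. In such an environment a controller can seldom exclude failures, so one asks that they be rare. *Frequency LTL* (fLTL) expresses this by the formulae $\mathbf G^{\ge p}_{\inf}\psi$ and $\mathbf G^{\ge p}_{\sup}\psi$. They bound the lower and the upper long-run fraction of positions at which $\psi$ holds.

Forejt, Krčál and Křetínský [1] solved controller synthesis for MDPs and the fragment in which $\mathbf U$ does not occur under $\mathbf G$ or a frequency operator. They named the whole logic as the goal. Their automata count the instances of a subformula that are still pending, and they are finite because every instance is settled in bounded time. With $\mathbf U$ under a frequency operator, a single future event may settle arbitrarily many instances. Exact synthesis for MDPs is then at least as hard as the Positivity problem for linear recurrences [5]. For games it is undecidable, even without randomness and without temporal operators under the frequency operators [6].

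In this paper we solve the problem for **the whole of fLTL and all turn-based stochastic games**, with an arbitrarily small tolerance in the frequency bounds. Lower and upper frequencies may be combined and nested freely, and neither player is restricted in memory. By the undecidability result, the tolerance cannot be removed.

As an example, consider a storage service with adversarial clients and random crashes. One may require

$$\mathbf G^{\ge 0.9}_{\inf}\,\neg \mathit{burst}\;\rightarrow\;\mathbf G^{\ge 0.99}_{\inf}\big(\mathit{write}\rightarrow(\neg \mathit{crash}\ \mathbf U\ \mathit{commit})\big).$$

If bursts are infrequent, then few steps start a write that is lost before its commit. The implication mixes lower and upper frequencies. The clients may also let uncommitted writes pile up, so that one random event changes the average of the whole history.

**Related work.** Model checking of non-probabilistic systems against a similar logic is decidable [3]. For Markov chains the whole of fLTL is decidable, and for MDPs so is the fragment whose only frequency operator is $\mathbf G^{\ge1}_{\inf}$ [2]. Frequencies of a single formula $a\,\mathbf U\,b$ in MDPs are treated in [4,5]. In games, known algorithms handle conjunctions of mean-payoff objectives [8], LTL conjoined with mean payoffs [9], and approximation of mean-payoff expressions by finite-memory controllers [7]. In all three, the reward of a step is known when the step is taken. Finite memory is insufficient in our setting even with a tolerance, as $\mathbf G^{\ge1}_{\sup}a\wedge\mathbf G^{\ge1}_{\sup}\neg a$ shows.

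We borrow several ideas.

- Nested frequency operators are replaced by constants as in [2]. Pending instances are tracked by tokens [1], which are ordered by age as in [10].
- The reduction from probabilities to almost-sure winning follows the value classes of Gimbert and Horn [11].
- Cutting cycles out of a simulated play goes back to Ehrenfeucht and Mycielski [12]. Induction on edges is familiar from [13].
- Replacing chance by an opponent against whom one bets follows Martin [14]. The analysis uses a risk-sensitive recursion [15] and a discrete form of Tanaka's formula.
- Our final parity game is modelled on the qualitative algorithms of [16,17].

**Our contributions.** The main result is a terminating synthesis algorithm for full fLTL in stochastic games, with any positive tolerance. It has two main new ingredients.

The first is a stretching theorem for deterministic games with counters that can be merged. It rescales a strategy by any factor, with an error bound that is uniform in the factor. This holds although the opponent decides how long tokens stay pending.

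The second is an effective dichotomy for stochastic games with such counters. Up to the tolerance, either one player reaches a target with probability bounded away from zero at all large horizons, or the other makes this probability vanish with the horizon. One finite game decides which case applies.

The constants in our construction are very large, and we claim no useful complexity bound.

Section 3 presents the algorithm. Its two subroutines are developed in Sections 4 and 5, and the proofs are in the appendices.

## 2 Preliminaries

We write $[d]=\{1,\dots,d\}$ and use $|x|$ for the $\ell_1$-norm of a vector. A set of vectors is *semilinear* if it is defined by a Boolean combination of rational linear inequalities.

**Stochastic games.** A *game* is a finite directed multigraph $(V,E)$ without dead ends, with an initial vertex $\hat v$. Each vertex belongs to player 0 (the controller), belongs to player 1 (the environment), or is random. The edges $e$ leaving a random vertex have positive rational probabilities $p_e$ with sum 1. A *run* is an infinite path, and an *objective* is a Borel set of runs. A set of runs or infinite words is *prefix-independent* if adding or removing a finite prefix does not affect membership.

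**Strategies.** A strategy of a player maps each finite path ending in a vertex of that player to a distribution over outgoing edges. It is *pure* if it never randomises. Strategies $\sigma,\tau$ of players 0 and 1 induce a probability measure $\mathbb P^{\sigma,\tau}$ on runs. The *value* of an objective $W$ is $\mathrm{val}(W)=\sup_\sigma\inf_\tau\mathbb P^{\sigma,\tau}(W)$.

**Frequency LTL.** The formulae are

$$\varphi::=\mathbf{tt}\mid\mathbf{ff}\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf X\varphi\mid\mathbf F\varphi\mid\mathbf G\varphi\mid\varphi\,\mathbf U\,\varphi\mid\mathbf G^{\bowtie p}_{\mathrm{ext}}\varphi,$$

where $a\in Ap$, ${\bowtie}\in\{\ge,>\}$, $p\in\mathbb Q$ and $\mathrm{ext}\in\{\inf,\sup\}$. The LTL operators have their usual meaning. For a word $w\in(2^{Ap})^\omega$ with suffixes $w^i$, we put

$$w\models\mathbf G^{\bowtie p}_{\mathrm{ext}}\psi\iff\operatorname*{lim\,ext}_{t\to\infty}\ \tfrac1t\,\#\{i<t\mid w^i\models\psi\}\ \bowtie\ p .$$

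Negations can be pushed to the atoms [1]. The formula $\varphi^s$ arises by subtracting $s$ from every bound in $\varphi$. All operators are monotone, so $\varphi$ implies $\varphi^s$ for $s\ge0$.

A valuation $\nu:V\to2^{Ap}$ turns runs into words, and hence formulae into objectives. An MDP with actions, as in [1], becomes a game by making each action a random vertex with the label of its state. This doubles every letter, which is compensated by writing $\mathbf{XX}$ for $\mathbf X$.

**Counter games.** A map $f:[d]\to[d]$ is *sinking* if for some $k\ge1$, its *height*, we have $f(r)=r$ for $r\le k$ and $f(r)<r$ for $r>k$. It acts linearly on $\mathbb R^d$ by moving the content of each coordinate $r$ to $f(r)$. This action preserves the norm of non-negative vectors and does not increase distances.

In a *counter game*, every edge $e$ carries a sinking map $f_e$ and a standard basis vector $a_e$. Taking $e$ changes the counter vector $c$ to $f_ec+a_e$. A finite path $u$ thus changes $c$ to $f_uc+c_u$, and $c_{uv}=f_vc_u+c_v$. For a run, $c_t$ denotes $c_u$ for its prefix $u$ of length $t$.

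**Standard facts.** LTL and monadic second-order (MSO) formulae over infinite words translate effectively to deterministic Muller or parity automata. Finite parity games are effectively and positionally determined. Here player $i$ wins if the largest priority seen infinitely often is congruent to $i$ modulo 2. See [18] for both facts.

We also use the decidability of the first-order theory of the reals [19], and Lévy's form of the Borel–Cantelli lemma [20, §12.15]. The latter says that, almost surely, events $B_n\in\mathcal F_{n+1}$ occur infinitely often if and only if $\sum_n\mathbb P(B_n\mid\mathcal F_n)=\infty$.

## 3 Synthesis algorithm

We consider the following task.

> **Controller synthesis with tolerance.** Given a game with a valuation, an fLTL formula $\varphi$ and a rational $\varepsilon>0$, find a rational $x\ge\mathrm{val}(\varphi)$ and a strategy $\sigma$ such that $\mathbb P^{\sigma,\tau}(\varphi^\varepsilon)\ge x$ for all $\tau$.

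In particular, $\mathrm{val}(\varphi)\le x\le\mathrm{val}(\varphi^\varepsilon)$. There is no loss in probability.

**Theorem 1.** *There is an algorithm for controller synthesis with tolerance for stochastic games and full fLTL. It outputs a program computing a pure strategy. The number $x$ lies in a finite set that depends neither on $\varepsilon$ nor on the frequency bounds in $\varphi$.*

**Corollary 1.** *There is a procedure that takes a game, a formula $\varphi$ and $s\in\mathbb Q$, and that returns $\mathrm{val}(\varphi^s)$ and an optimal strategy whenever it halts. For each game and formula, it halts for all but finitely many $s$.*

Velner's theorem [6] excludes a procedure that always halts. Indeed, integer weights can be encoded as frequencies of atoms by subdividing all edges into paths of equal length.

The algorithm has three steps.

**1. Counter game and automaton.** For a rational $h\in(0,\frac1{16}]$, let $\Gamma$ be the set of probability vectors in $\mathbb R^d$ whose entries are multiples of $1/\lceil 9d/h^2\rceil$. Every probability vector is within distance $h^2/9$ of $\Gamma$.

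An *annotation* of a run with vertices $v_0v_1\cdots$ is a word

$$\gamma_0\,v_0\cdots v_{t_1-1}\,\gamma_1\,v_{t_1}\cdots v_{t_2-1}\,\gamma_2\cdots$$

with $\gamma_n\in\Gamma$ and $0=t_0<t_1<\cdots$. It is *accurate* if, for all large $n$,

$$t_{n+1}\le(1+2h)\,t_n\qquad\text{and}\qquad|\gamma_n-c_{t_n}/t_n|\le2h .$$

A language $\mathcal L$ over $V\cup\Gamma$ *separates* objectives $W\subseteq W'$ if every run and every accurate annotation of it satisfy

$$\text{run}\in W\ \Longrightarrow\ \text{annotation}\in\mathcal L\ \Longrightarrow\ \text{run}\in W'.$$

**Theorem 2.** *From a game with a valuation, $\varphi$ and $\varepsilon$, one can construct a counter game $\mathcal C$, a number $h$ and a prefix-independent $\omega$-regular language $\mathcal L$ with the following properties.*

1. *$\mathcal C$ is the product of the game with a deterministic transition system that depends neither on $\varepsilon$ nor on the frequency bounds.*
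2. *$\mathcal L$ separates two prefix-independent objectives $W\subseteq W'$. On runs from the initial vertex, these coincide with $\varphi$ and $\varphi^\varepsilon$.*

**2. Qualitative analysis.** The second subroutine is the core of the paper.

**Theorem 3.** *Given a counter game, $h$, and a prefix-independent $\omega$-regular language that separates $W\subseteq W'$, one can compute an answer Yes or No such that:*

- *(Yes) from every vertex, player 0 has a pure strategy achieving $W'$ almost surely against every opponent, and a program for it can be constructed;*
- *(No) there is a vertex from which, for every $\eta>0$, player 1 has a strategy keeping the probability of $W$ at most $\eta$.*

We apply it to restrictions of $\mathcal C$. Call a function $u$ from the vertices to $[0,1]$ *harmonic* if $u(v)$ is the maximum, minimum or mean over the successors of $v$, according as $v$ belongs to player 0, belongs to player 1, or is random. The *pattern* of $u$ records the outcomes of all comparisons among its values and $0$.

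For each pattern $\Pi$ of a harmonic function $u$, form $\mathcal C_\Pi$ as follows.

1. Delete the edges of player 0 that decrease $u$.
2. Add a vertex $\top$ with a self-loop and an arbitrary counter update.
3. Redirect to $\top$ every remaining edge that changes $u$ or leaves a vertex where $u=0$.

Add the runs reaching $\top$ to $W$ and $W'$. The resulting objectives are separated by the language of words that contain $\top$ infinitely often or have a suffix in $\mathcal L$. Call $\Pi$ *accepted* if Theorem 3 answers Yes for $\mathcal C_\Pi$.

**Lemma 1.** *(a) For an accepted pattern, one can construct a pure strategy in $\mathcal C$ that achieves $W'$ with probability at least $u(\hat v)$ for every harmonic $u$ with that pattern. (b) The function giving the value of $W$ from each vertex is harmonic, and its pattern is accepted.*

**3. Optimisation.** The harmonic functions with a given pattern are the solutions of a system of strict and non-strict linear inequalities. Hence the supremum $x_\Pi$ of $u(\hat v)$ over them is rational and computable. We return the largest $x_\Pi$ of an accepted pattern, together with its strategy.

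**Finishing the proof of Theorem 1.** By Lemma 1(a) the strategy guarantees $x$, and by Lemma 1(b) we have $x\ge\mathrm{val}(\varphi)$. The finitely many numbers $x_\Pi$ depend only on $\mathcal C$. ∎

## 4 Automata characterization of fLTL

This section gives the construction for Theorem 2. We may assume $\varepsilon\le1$, and we put $h=\varepsilon/16$.

### 4.1 Removing nested frequency operators

Let $\chi_i=\mathbf G^{\bowtie_ip_i}_{\mathrm{ext}_i}\psi_i$, for $i\in[m]$, be the occurrences of frequency subformulae in $\varphi$. For $I\subseteq[m]$ and a subformula $\xi$, let $\xi[I]$ be the LTL formula obtained by replacing each outermost $\chi_i$ with $\mathbf{tt}$ if $i\in I$, and with $\mathbf{ff}$ otherwise.

**Lemma 2.** *A word satisfies $\varphi$ if and only if, for some $I$, it satisfies $\varphi[I]$ and all formulae $\mathbf G^{\bowtie_ip_i}_{\mathrm{ext}_i}(\psi_i[I])$ with $i\in I$.*

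### 4.2 Construction of the counter game

Let $(Q,q_0,\delta)$ be the product of deterministic Muller automata for all formulae $\varphi[I]$ and $\psi_i[I]$. For each of these formulae $\psi$, call a computation *$\psi$-accepting* if it satisfies the Muller condition for $\psi$.

At each position we start a token in $q_0$. Tokens that meet in a state stay together, so it suffices to list the occupied states and count their tokens.

A vertex of $\mathcal C$ is a pair $(v,\ell)$, where $\ell$ is a list of distinct states. The initial list is empty, and $d=|Q|+1$. An edge from $v$ to $v'$ induces an edge from $(v,\ell)$ to $(v',\ell')$. The list $\ell'$ is obtained by appending $q_0$ to $\ell$, applying $\delta(\cdot,\nu(v))$ to all entries, and keeping the first occurrence of each state.

For $r\le|\ell|+1$, let $f(r)$ be the index in $\ell'$ of the image of the $r$-th entry. For larger $r$, let $f(r)=1$. The edge carries $f$ and the basis vector with index $f(|\ell|+1)$.

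**Example.** For $a\,\mathbf U\,b$, tokens collect in a waiting state during a long stretch of letters $\{a\}$. The next different letter merges their counter with that of the accepting or the rejecting state. Counters thus record pending tokens as well as settled ones.

Consider a run from any vertex, with lists $\ell_t$ and word $w$. Define $b^\psi_t\in\{0,1\}^d$ by setting $b^\psi_t(r)=1$ exactly when $r\le|\ell_t|$ and the computation on $w^t$ from the $r$-th entry of $\ell_t$ is $\psi$-accepting.

**Lemma 3.** *The maps $f$ are sinking, and $\#\{i<t\mid w^i\models\psi\}=\langle c_t,b_t^\psi\rangle$.*

### 4.3 The separating language

Let $W$ consist of the runs for which some $I$ satisfies:

1. the sequence of first entries of the lists is $\varphi[I]$-accepting;
2. $w\models\mathbf G^{\bowtie_ip_i}_{\mathrm{ext}_i}(\psi_i[I])$ for all $i\in I$.

Define $W'$ in the same way with bounds $p_i-\varepsilon$. Define $\mathcal L$ by replacing condition 2 with the following one. For each $i\in I$,

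$$\langle\gamma_n,b^{\psi_i[I]}_{t_n}\rangle\ge p_i-\varepsilon/2$$

holds for all but finitely many $n$ if $\mathrm{ext}_i=\inf$, and for infinitely many $n$ if $\mathrm{ext}_i=\sup$.

**Lemma 4.** *The objects $\mathcal C$, $W$, $W'$ and $\mathcal L$ have the properties stated in Theorem 2.*

## 5 Solving counter games against ω-regular frequency conditions

We now prove Theorem 3. A run will be cut into blocks of geometrically growing length. We show that the power of the players within a block can be determined simultaneously for all large lengths. A finite parity game then combines the blocks.

### 5.1 Stretching strategies

We start without randomness. An *arena* is a finite multigraph whose vertices are divided between a protagonist and an opponent. Every edge carries a sinking map on $[d]$ and a set of allowed increments $a\in\mathbb R^d_{\ge0}$ with $|a|\le1$. A *move* is an edge together with an allowed increment, both chosen by the owner of the current vertex. For a path $u$ of moves, $f_u$ and $c_u$ are defined as before, and its *mass* is $|u|=|c_u|$.

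A *tree* is a non-empty prefix-closed set of finite paths from one vertex. Its maximal paths are *leaves*. Every other path has exactly one extension by a move if it ends in a vertex of the protagonist, and all extensions by a move otherwise. A tree thus describes a strategy with a stopping rule.

A *simulation* of a tree builds a real path $u$ and a *shadow* $u'$ in the tree, both initially empty. In each round the same move is appended to both. At a vertex of the protagonist this is the move prescribed by the tree at $u'$. Otherwise the opponent chooses it. If $u'$ is now a leaf, the simulation halts. If not, it may replace $u'$ by a prefix. We require that $u$ and $u'$ always end in the same vertex and satisfy $f_u=f_{u'}$.

**Proposition 1 (Stretching).** *From $\zeta>0$, $d$ and the size of the graph of an arena, one can compute $A\ge1$ with the following property. For every tree and every real $K\ge1$, there is a simulation such that after each round*

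$$|c_u-K\,c_{u'}|\le\zeta|u|+KA. \tag{1}$$

The constant does not depend on the allowed increments. By rescaling, increments of norm at most $H$ give the same statement with $KAH$ in place of $KA$.

The proof keeps roughly one cycle in $K$ of each kind in the shadow. The difficulty is that the opponent may make a cycle arbitrarily long and only then merge its counters. We therefore also cut the shadow inside cycles, whenever its normalised counter vector nearly repeats at a larger scale.

### 5.2 Reaching one level

Return to a counter game. A *position* is a pair $(v,x)$ with $x\in\mathbb R^d_{\ge0}$. Positions with the same vertex have distance $|x-x'|$, and others have infinite distance. At *scale* $N$, an edge $e$ changes $x$ to $f_ex+a_e/N$. Every step thus increases $|x|$ by $1/N$.

A *colouring* $\pi$ assigns to each position either $\bot$ or a *level* in $\{0,\dots,k\}$. Its classes must be semilinear, and $|x|\le2$ must hold on $M=\pi^{-1}(\bot)$. Player $i$ likes the levels congruent to $i$ modulo 2.

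An *$\varepsilon$-plan* of a player is a pure strategy with a stopping rule such that, on every play:

- each position before the stop is within distance $\varepsilon$ of $M$;
- at the stop, the player *reports* a position outside $M$ within distance $\varepsilon$ of the current one.

A plan has bounded duration at each scale. We write $\Lambda$ for the level of the report. All probability bounds on plans are meant against every opposing strategy.

Call the player who likes level $k$ *Reach*, and the other player *Safe*.

**Proposition 2 (Dichotomy).** *Given a counter game, a colouring, a rational starting position in $M$ and a rational $\varepsilon>0$, one can compute a number $C\ge1$ and select a true statement among the following two.*

- *(R) At every scale $N\ge C$, Reach has an $\varepsilon$-plan with $\mathbb P(\Lambda=k)\ge1/C$.*
- *(S) At every scale $N\ge C$, Safe has an $\varepsilon$-plan that makes at least one step and has $\mathbb P(\Lambda=k)\le C/N$.*

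To prove this, we let Reach choose the random outcomes and let Safe place small fair bets on them. The bets become additional counters. We solve the resulting deterministic game at one scale and stretch the winner's strategy.

### 5.3 Handling several levels

Player $i$ *secures* $\pi$ from a position, with tolerance $\varepsilon$ and constant $C$, if at every scale $N\ge C$ he has an $\varepsilon$-plan such that

$$\mathbb P(\Lambda=\ell)\le C\big(\mathbb P(\Lambda>\ell)+1/N\big)\qquad\text{for all }\ell\not\equiv i\pmod 2. \tag{2}$$

So the risk of a bad level is either negligible or comes with a comparable chance of a higher level.

**Proposition 3.** *Given a counter game, a colouring, a rational position and a rational $\varepsilon>0$, one can compute a player and a constant with which that player secures the colouring with tolerance $\varepsilon$.*

### 5.4 The final parity game

Take a deterministic parity automaton for $\mathcal L$ in which all states are reachable. Let $\delta$ be its transition function, and let its priorities $\Omega(q)$ lie in $\{0,\dots,m\}$ with $m$ odd. Since $\mathcal L$ is prefix-independent, the automaton accepts $\mathcal L$ from every state.

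The *block game* is the counter game with vertices $(v,q,j)$, where $j\le m$ records the largest priority seen. An edge from $v$ to $v'$ induces an edge from $(v,q,j)$ to $(v',q',\max\{j,\Omega(q')\})$, where $q'=\delta(q,v)$. Owners, probabilities and counter updates are inherited.

A *summary* is a tuple $s=(v,q,j,\gamma)$ with $\gamma\in\Gamma$. Its priority is $\Omega(s)=j$. Its *starting position* is $((v,q',\Omega(q')),\gamma)$, where $q'=\delta(q,\gamma)$. Let $X$ be the finite set of summaries.

A position $((v,q,j),x)$ with $|x|\ge1+h$ has the summary $(v,q,j,\gamma)$, where $\gamma\in\Gamma$ is nearest to $x/|x|$. Ties are broken in a fixed order. Every map $\lambda:X\to\{0,\dots,m+1\}$ therefore defines a colouring with $M=\{|x|<1+h\}$. Let $\mathrm{win}(s,\lambda)$ be the player that Proposition 3 returns for this colouring, the starting position of $s$, and tolerance $h^2/9$.

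For $P\subseteq X\times\{\Omega(s),\dots,m\}$, define

$$\lambda_{s,P}(y)=1+\max\big\{\,j\in\{\Omega(s),\dots,m\}\ \big|\ (y,j)\in P\iff j\text{ is odd}\,\big\}.$$

If the set is empty, put $\lambda_{s,P}(y)=\Omega(s)$.

The final game is played on $X$. At $s$, player 0 proposes a set $P$ with $\mathrm{win}(s,\lambda_{s,P})=0$. Player 1 chooses $(y,j)\in P$, priority $j$ is seen, and the game continues at $y$. A player who cannot move loses. We answer Yes if player 0 wins this parity game from every summary, and No otherwise.

**Lemma 5.** *This answer has the properties stated in Theorem 3.*

## 6 Conclusions

Synthesis for the whole of fLTL can be carried out in turn-based stochastic games with any positive tolerance in the frequency bounds. The exact problem can be solved except at finitely many shifts of the bounds. Beyond the translation in Section 4, the algorithm uses only sinking counter updates and an $\omega$-regular condition on approximate frequencies.

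The complexity of the problem remains open. So does its extension to concurrent games, where our proof breaks down because it needs a positive lower bound on the probabilities of random outcomes.

## A Proofs of Section 3

**Proof of Lemma 1.** (a) Player 0 follows the Yes strategy of $\mathcal C_\Pi$. He restarts it from the current vertex whenever a redirected edge is taken.

Then $u(v_t)$ is a submartingale with finite range, so it is almost surely eventually constant. Its limit is positive with probability at least $u(\hat v)$. On that event there are only finitely many restarts.

For each finite history ending in a restart, the event that no further restart occurs and $W'$ fails has probability zero. There are countably many histories, which proves (a).

(b) Let $u$ be the value function. It is harmonic by conditioning on the first step, since $W$ is prefix-independent. Suppose that its pattern receives No, witnessed by a vertex $v$. Then $v\ne\top$ and $u(v)>0$. Let $g>0$ be the least difference between distinct numbers among $0$ and the values of $u$.

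Fix $0<\eta<g/2$ and any strategy of player 0 in $\mathcal C$ from $v$. Player 1 follows the No strategy until a deleted or redirected edge is taken. If a deleted edge comes first, it leads to a vertex of value at most $u(v)-g$. He then responds so that $W$ has conditional probability at most $u(v)-g+\eta$.

The remaining runs in $W$ either take a redirected edge first or take neither kind of edge. They correspond to runs won by player 0 in $\mathcal C_\Pi$, so they have probability at most $\eta$. Hence $u(v)\le u(v)-g+2\eta$, a contradiction. ∎

**Proof of Corollary 1.** Put $g(s)=\mathrm{val}(\varphi^s)$. This function is non-decreasing. By Theorem 1, one fixed finite set meets $[g(s),g(s')]$ whenever $s<s'$. Each gap of that set therefore contains $g(s)$ for at most one $s$. So $g$ has finite range and is locally constant at all but finitely many $s$.

For $\varepsilon=1,\frac12,\frac14,\dots$, run the algorithm on $\varphi^{s-\varepsilon}$ and on $\varphi^s$. The outputs satisfy

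$$g(s-\varepsilon)\le x^-\le g(s)\le x^+\le g(s+\varepsilon).$$

Stop when $x^-=x^+$. The strategy from the first call is then optimal for $\varphi^s$. ∎

## B Proofs of Section 4

**Proof of Lemma 2.** A frequency formula has the same truth value on all suffixes of a word. If $\varphi$ holds, take $I$ to be the set of indices of the true $\chi_i$. Conversely, suppose $I$ satisfies the condition. By monotonicity and induction on nesting depth, every $\chi_i$ with $i\in I$ holds. By monotonicity again, $\varphi[I]$ implies $\varphi$. ∎

**Proof of Lemma 3.** Consider $r\le|\ell|+1$. If the first $r$ entries have distinct images, then $f(r)=r$. Otherwise $f(r)$ is at most the number of distinct images among them, which is less than $r$. Together with $f(r)=1$ for larger $r$, this shows that $f$ is sinking.

By induction on $t$, the number $c_t(r)$ counts the tokens started before time $t$ that are now in the $r$-th entry of $\ell_t$. Acceptance of a computation does not depend on a finite prefix, which gives the formula. ∎

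**Proof of Lemma 4.** The formulae $\varphi[I]$ and $\psi_i[I]$ contain no bounds, so $\mathcal C$ does not depend on them. Clearly $W$ and $W'$ are prefix-independent. From the initial vertex, the first entry of the list follows the first token. Lemma 2 therefore identifies $W$ and $W'$ with $\varphi$ and $\varphi^\varepsilon$.

The test at a letter $\gamma_n$ depends only on that letter and the subsequent vertex letters, and it is MSO-definable. On arbitrary words over the alphabet we use the same test, letting it fail if only finitely many vertex letters follow. Thus $\mathcal L$ is $\omega$-regular and prefix-independent.

Let $F_t$ be the fraction of positions $i<t$ satisfying $\psi$, and take an accurate annotation. For large $n$ and $t_n\le t\le t_{n+1}$, Lemma 3 gives

$$|F_t-\langle\gamma_n,b^\psi_{t_n}\rangle|\le\frac{t-t_n}{t}+2h\le4h=\varepsilon/4 .$$

So a lower or upper frequency of at least $p_i$ implies the corresponding condition of $\mathcal L$. That condition in turn implies a frequency of at least $p_i-3\varepsilon/4>p_i-\varepsilon$. ∎

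## C Proof of Proposition 1

Call two paths *matched* if they have the same endpoints and the same map. Concatenations of matched paths are matched, and

$$|c_{u_1u_2}-\kappa c_{u_1'u_2'}|\le|c_{u_1}-\kappa c_{u_1'}|+|c_{u_2}-\kappa c_{u_2'}|\qquad(\kappa\ge0). \tag{3}$$

The continuations of a path in a tree form a tree. They still form a tree if each is cut at the first moment when some condition holds. We simulate such trees one after another.

For a set $E'$ of edges, an *$E'$-tree* is a tree in which every move along an edge outside $E'$ leads to a leaf. We prove the proposition for $E'$-trees and all $\zeta$ by induction on $|E'|$. For $E'=\emptyset$, paths have at most one move and $A=1$ works.

Otherwise choose $e\in E'$ whose map has the least height $k$. All maps of $E'$ fix $[k]$, none increases an index, and $f_e$ decreases every index above $k$. Consequently:

$(*)$ *A path over $E'$ with at least $d$ occurrences of $e$ maps $[d]$ into $[k]$.*

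Put $\epsilon=\min\{\zeta/30,1/22\}$, and let $A'$ be the constant for $E'\setminus\{e\}$ and precision $\epsilon$.

### Step 1: few occurrences of $e$

Suppose that on each path of an $E'$-tree at most $m$ occurrences of $e$ lead to non-leaves. Apply the induction hypothesis up to the first occurrence of $e$, then up to the next, and so on. By (3), for any factor $\kappa\ge1$ this gives a simulation with

$$|c_u-\kappa c_{u'}|\le\epsilon|u|+\kappa(m+1)A'. \tag{4}$$

### Step 2: one group

Call a path $g$ *closed* if it ends with $e$, contains at least $d$ occurrences of $e$, and the coordinates of $c_g$ above $k$ sum to at most $\epsilon|g|$.

**Claim.** *One can compute $B$ with the following property. For every $K\ge1$ and every $E'$-tree whose closed paths are leaves, some simulation maintains a factor $\kappa\in[1,K]$ such that*

$$|c_u-\kappa c_{u'}|\le11\epsilon\kappa|u'|,\qquad\text{and}\qquad\kappa=K\ \text{ or }\ |u'|\le B. \tag{5}$$

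*Proof.* Put $m=d\lceil1/\epsilon\rceil$ and $B_0=(m+1)A'/\epsilon$, so that $B_0\ge3$. The *checkpoint* $b_j$ is the shortest prefix of the current shadow with mass at least $2^jB_0$. Its mass is less than $2^jB_0+1$.

The *type* of a checkpoint $b$ consists of its last vertex, the map $f_b$, and the vector $c_b/|b|$ rounded down to multiples of $\epsilon/d$. Let $n_0$ be the number of possible types.

Start with $\kappa=1$ and do not cut the shadow until $b_0$ is reached. Then proceed in phases. A phase starts at a checkpoint $b_j$. It uses Step 1 with the current $\kappa$ on the continuations of $b_j$, cut when the total mass reaches $2^{j+1}B_0$.

To see that Step 1 applies, let $g$ and $g^+$ be non-leaf extensions of $b_j$ in this phase. Suppose both end with $e$, and $g^+$ extends $g$ by $d$ occurrences of $e$. Since $g^+$ is not closed, it has mass more than $\epsilon|b_j|$ above $k$. By $(*)$, all this mass was added after $g$. Hence $|g^+|>|g|+\epsilon|b_j|$. Non-leaves of the phase have total mass less than $2|b_j|$, so at most $m$ occurrences of $e$ in the phase lead to non-leaves.

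When a phase ends at a checkpoint $b$ that is not a leaf of the given tree, apply this rule.

- If an earlier checkpoint $b'$ has the same type and $\kappa|b|/|b'|\le K$, cut the shadow back to $b'$ and multiply $\kappa$ by $|b|/|b'|$.
- Otherwise replace $\kappa$ by $\min\{K,(1+\epsilon)\kappa\}$.

The real path and the shadow remain matched.

We show by induction that every phase starts with error at most $9\epsilon\kappa|b_j|$. Let $v$ and $v'$ be the real and shadow parts of the phase, and put $\Delta=|c_v-\kappa c_{v'}|$. By (4),

$$\Delta\le\epsilon|v|+\epsilon\kappa|b_j|\le\epsilon\kappa|b_jv'|+\epsilon\Delta,$$

so $\Delta\le2\epsilon\kappa|u'|$. With (3), this gives the inequality in (5) throughout the phase. At the end of the phase $|b_j|\le\frac23|u'|$, so the error is at most $8\epsilon\kappa|u'|$. Either case of the rule adds at most $\epsilon\kappa|u'|$ to the error and does not decrease $\kappa|u'|$. This completes the induction.

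Finally, suppose $\kappa<K$ in a phase starting at $b_j$ with $j>n_0$. Two of $b_0,\dots,b_{n_0}$ have the same type. The later one was not cut back when it was created, so $K/\kappa<2^{n_0+1}$ held at that time. The factor never decreases, and it was multiplied by $1+\epsilon$ when each later checkpoint of the current shadow was created. Thus $(1+\epsilon)^{j-n_0}<2^{n_0+1}$. This gives $j\le J:=n_0+\lceil(n_0+1)/\epsilon\rceil$, and we can take $B=2^{J+2}B_0$. ∎

### Step 3: a sequence of groups

Take any $E'$-tree. Apply the claim to the continuations of the current shadow, cut at the first closed continuation. Call this part of the simulation a *group*. If it ends at a leaf of the whole tree, halt.

Otherwise it yields a real path $g$, a closed shadow path $g'$ and a factor $\kappa$. Obtain $\theta$ from $c_{g'}/|g'|$ by erasing the coordinates above $k$ and rounding the others down to multiples of $\epsilon/d$. If $|g'|=0$, put $\theta=0$. There are at most $n_0$ such vectors. Each has norm at most 1 and is fixed by all maps of $E'$, and

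$$\big|\,c_{g'}-|g'|\theta\,\big|\le2\epsilon|g'|.$$

Maintain a tally $t_\theta$ for each $\theta$, initially zero.

- If $\kappa=K$ or $t_\theta\ge0$, keep $g'$ in the shadow and add $(\kappa-K)|g'|$ to $t_\theta$.
- Otherwise remove $g'$ from the shadow and add $\kappa|g'|$ to $t_\theta$.

Then start the next group. By (5), $|t_\theta|\le KB$ always holds.

The first group is kept, and its map has image in $[k]$ by $(*)$. Every later completed group is a cycle at the target of $e$ and fixes $[k]$. So the real path and the shadow remain matched.

Let $S$ be the sum of $\kappa|g'|$ over the completed groups, and consider these groups only.

- The real counter vector is within $13\epsilon S$ of $\sum\kappa|g'|\theta$.
- We have $K\sum_{\rm kept}|g'|\le S+n_0KB$. So $K$ times the shadow vector is within $2\epsilon(S+n_0KB)$ of $K\sum_{\rm kept}|g'|\theta$.
- These two sums differ by $\sum_\theta t_\theta\theta$, which has norm at most $n_0KB$.

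Their total error is thus at most $15\epsilon S+2n_0KB$. By (5), the current group, with shadow part $r'$ and factor $\kappa$, adds at most $11\epsilon\kappa|r'|+KB$.

Also by (5) and $\epsilon\le1/22$, the real mass of every group is at least half its shadow mass times its factor. Altogether,

$$|c_u-Kc_{u'}|\le30\epsilon|u|+K(2n_0+1)B.$$

This proves (1) with $A=(2n_0+1)B$. ∎

## D Proof of Proposition 2

It suffices to produce $4\varepsilon$-plans for $\varepsilon\le1/4$. Let $\hat p$ be the starting position, $T=\pi^{-1}(k)$ and $n=|V|+|E|$. Let $\mu\le1/2$ be a positive rational lower bound on the edge probabilities. Put

$$\alpha=\frac{\varepsilon}{32nd},\qquad\rho=\frac{\alpha\mu}{3n},\qquad\beta=\frac\varepsilon4,\qquad Y=\frac{2\varepsilon}\rho+1,\qquad L=Y+5 .$$

### D.1 The stake game

This game has two parameters $\eta\le1$ and $N_0$, fixed below. It is played from $\hat p$ at scale $N_0$.

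At a random vertex, Safe places real stakes $b_e\ge0$ on the outgoing edges, with total at most $\eta$. Reach then chooses an edge $e$. The *gain* $z$ increases by $b_e-\sum_{e'}p_{e'}b_{e'}$, and the *volume* $y$ increases by $\sum_{e'}b_{e'}$. Both start at zero.

The game ends as soon as the position leaves $M$, or $z\ge\beta$, or $y>Y$. Safe wins if at that moment $y\le Y$ and the position is not in $T$. Otherwise Reach wins.

There are at most $2N_0+1$ steps and the rules are semilinear. So the game is determined, and its winner is computable.

We represent stakes by counters. Each random edge $e$ gets coordinates $\mathit{won}_e$ and $\mathit{lost}_e$ below the original coordinates, and $\mathit{pending}_e$ above them. At scale $N$, a stake $b_e$ adds $Nb_e$ to $\mathit{pending}_e$.

An original edge $e$ acts on the original coordinates as before. If $e$ is random, it moves $\mathit{pending}_e$ to $\mathit{won}_e$. It moves every other $\mathit{pending}_{e'}$ to $\mathit{lost}_{e'}$. Staking uses the identity map. All these maps are sinking.

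Gain, volume and total pending stake are 1-Lipschitz functions of the counter vector divided by $N$. In particular, $Nz=\sum_e\big((1-p_e)\mathit{won}_e-p_e\mathit{lost}_e\big)$.

We use two arenas.

- In the *first arena*, Safe places all stakes for a random vertex in one move. Increments have norm at most $H=\eta N_0$.
- In the *second arena*, Safe adds stakes along a self-loop, in portions of norm at most 1. He then passes the turn to Reach with a zero increment.

The graphs of these arenas do not depend on $\eta$ or $N_0$. Let $A_1$ be the constant of Proposition 1 for the first graph and precision $\beta/(8L)$, and put $\eta=\beta/(8A_1)$. Let $A_2$ be the constant for the second graph and precision $\eta/(8L)$, and put $N_0=\lceil8A_2/\eta\rceil$. Then $H\ge1$.

A winning strategy of Safe gives a tree in the first arena. A winning strategy of Reach gives a tree in the second arena, where we also make a path a leaf when the pending stakes exceed $\eta$. All paths in these trees have mass at most $LN_0$.

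For $N\ge N_0$, stretch the winner's tree by $K=N/N_0$. Combining (1) with $|u|\le K|u'|+|c_u-Kc_{u'}|$ gives

$$\left|\frac{c_u}N-\frac{c_{u'}}{N_0}\right|\le\begin{cases}\beta/2&\text{in the first arena,}\\ \eta/2&\text{in the second arena,}\end{cases}\qquad\text{and}\qquad|u|\le(L+1)N. \tag{6}$$

Since $f_u=f_{u'}$, the same bounds compare the real position at scale $N$ with the shadow position at scale $N_0$. They also compare the gains, volumes and pending stakes.

### D.2 If Safe wins the stake game, then (S) holds

Safe runs his simulation in the stochastic game, with chance making the choices at random vertices. The stakes serve only as bookkeeping. Until the simulation halts, the real position is within $\beta/2$ of $M$. At least one step is made.

At the halt, the shadow position is not in $T$. If it lies outside $M$, Safe reports it. Otherwise the shadow gain is at least $\beta$, so the real gain is at least $\beta/2$. In that case Safe plays arbitrarily until the real position is outside $M$, and reports that position.

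The real gain is a martingale, since stakes are chosen before the outcome. It has at most $(L+1)N$ increments, each of absolute value at most $H/N$. By Chebyshev's inequality,

$$\mathbb P(\Lambda=k)\le\frac{4(L+1)H^2}{\beta^2N}.$$

This proves (S).

### D.3 If Reach wins the stake game, then (R) holds

Fix $N\ge N_0$. Let $d_T$ and $d_M$ be the distances to $T$ and $M$, truncated at $4\varepsilon$. Put $\theta=6n/(\eta\mu^2)$. Define $w$ on positions by

$$w=\min\{d_T,\max\{d_M,\tilde w\}\}.$$

Here $\tilde w$ is computed from the values $w_e$ at the successor positions at scale $N$. It is $\max_ew_e$ at vertices of Safe, $\min_ew_e$ at vertices of Reach, and $-\frac1\theta\ln\sum_ep_e\exp(-\theta w_e)$ at random vertices.

For $|x|\ge2+4\varepsilon$ we have $w=d_T$, so this is a finite backward recursion. All its operations preserve the Lipschitz constant. Hence $w$ takes values in $[0,4\varepsilon]$ and is 1-Lipschitz in $x$.

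**Lemma 6.** *If $w(\hat p)\le3\varepsilon$, then Reach has a $4\varepsilon$-plan with $\mathbb P(\Lambda=k)\ge\exp(-3\theta\varepsilon)-\exp(-4\theta\varepsilon)$.*

*Proof.* Reach chooses successors minimising $w$ until the first position with $w=d_T$. Before that position, $d_M\le w<4\varepsilon$ and $w\ge\tilde w$. So $\exp(-\theta w)$ is a submartingale up to this bounded stopping time, and there

$$\exp(-3\theta\varepsilon)\le\mathbb E\exp(-\theta d_T)\le\mathbb P(d_T<4\varepsilon)+\exp(-4\theta\varepsilon).$$

If $d_T<4\varepsilon$, Reach reports a nearby position of $T$. Otherwise he plays arbitrarily until the position is outside $M$ and reports it. ∎

The next lemma concerns the rules of the stake game at scale $N$, without its ending conditions. The term $\rho y$ acts as a fee on stakes. It is needed because the error of stretching grows with their volume.

**Lemma 7.** *Suppose $w(\hat p)>3\varepsilon$. Safe can choose moves and stakes, with total stake at most $\eta/2$ per step, so that*

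$$w+z-\rho y\ge\tfrac52\varepsilon \tag{7}$$

*holds at every position whose predecessors on the play all satisfy $d_M<w$.*

*Proof.* Define

$$\Psi(v,x)=\sum_{v'\in V}|w(v,x)-w(v',x)|\ \in[0,4\varepsilon n].$$

Consider a position $(v,x)$ with $d_M<w$. Then $w\le\tilde w$. Let an edge $e$ lead to $(v_e,x_e)$, and write $\Delta_e=w(v_e,x_e)-w(v,x)$. Put

$$\xi=\sum_{v'\in V}\operatorname{sgn}\big(w(v,x)-w(v',x)\big),\qquad\phi(s)=(1+\alpha\xi)s+\alpha|s| .$$

The function $\phi$ vanishes at $0$ and has slopes in $[\frac12,\frac32]$. By convexity of the absolute value and the Lipschitz property,

$$\Psi(v_e,x_e)\ge\Psi(v,x)+\xi\Delta_e+|\Delta_e|-n|x_e-x| .$$

The term $|\Delta_e|$ comes from the summand $v'=v$. Thus $w+\alpha\Psi$ increases by at least $\phi(\Delta_e)-\alpha n|x_e-x|$.

We arrange that $z-\rho y$ increases by at least $-\phi(\Delta_e)$. At his own vertices, Safe chooses an edge with $\Delta_e\ge0$. At vertices of Reach, all edges satisfy $\Delta_e\ge0$. Both cases suffice.

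At a random vertex we have $\sum_ep_e\exp(-\theta\Delta_e)\le1$. Put $D=\eta/(6n)$. Then $\Delta_e\ge-\ln(1/\mu)/\theta\ge-\mu D$ for each $e$, and $\sum_ep_e\Delta_e\ge0$ by Jensen's inequality.

The truncated values $s_e=\min\{\Delta_e,D\}$ also have non-negative mean. Indeed, if some value is truncated, the mean is at least $\mu D-\mu D$. Let $s^*=\max_e|s_e|\le D$. Safe stakes

$$b_e=\max_{e'}\phi(s_{e'})-\phi(s_e).$$

The total stake is at most $3ns^*\le\eta/2$. If $e$ is chosen, the gain increases by

$$\sum_{e'}p_{e'}\phi(s_{e'})-\phi(s_e)\ \ge\ \alpha\mu s^*-\phi(\Delta_e)\ \ge\ \rho\sum_{e'}b_{e'}-\phi(\Delta_e),$$

as required.

Hence $w+\alpha\Psi+z-\rho y$ decreases in each step by at most $\alpha n$ times the distance travelled by $x$. To bound that distance, put $\mathrm{ht}(x)=\sum_r r\,x_r$. A sinking map satisfies

$$|fx-x|\le2\big(\mathrm{ht}(x)-\mathrm{ht}(fx)\big),$$

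and each increment adds at most $d/N$ to $\mathrm{ht}$. Summing over a play $x_0,\dots,x_t$ shows that the distance travelled is at most $(2d+1)|x_t|$.

Under the hypothesis on predecessors, $|x_t|\le2+4\varepsilon+1\le4$. Therefore

$$w+z-\rho y\ge3\varepsilon-4\varepsilon n\alpha-12nd\alpha\ge\tfrac52\varepsilon.\qquad∎$$

Now suppose that Reach wins the stake game and that $w(\hat p)>3\varepsilon$. Let his simulation in the second arena run against the strategy of Lemma 7. Safe enters each stake in finitely many portions.

Before each round the shadow is not a leaf. By (6), the real play then has $z<\beta+\eta/2$ and $d_M\le\eta/2$. Inductively, (7) gives $w\ge2\varepsilon>d_M$, so Lemma 7 applies to the next step. After that step, $z<\beta+\eta\le\varepsilon/2$.

It follows from (7) and $w\le4\varepsilon$ that, up to and including the halt, the real play satisfies

$$d_T\ge w\ge2\varepsilon,\qquad y\le Y-1,\qquad\text{pending stakes}\le\eta/2 .$$

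The simulation does halt, since the real mass is bounded by (6). At a leaf, however, the shadow is in $T$, or has volume above $Y$, or has pending stakes above $\eta$. Each alternative contradicts (6).

So $w(\hat p)\le3\varepsilon$ for every $N\ge N_0$. The bound of Lemma 6 is positive, computable and independent of $N$, which proves (R). ∎

## E Proof of Proposition 3

Let $p$ be the starting position. If $p\notin M$, the player who likes $\pi(p)$ stops at once. So assume $p\in M$. We use induction on $k$, and we may assume $k\ge1$. For $k=1$, either statement of Proposition 2 gives (2) for the respective player.

Let $k\ge2$ and $\varepsilon'=\varepsilon/3$. Partition $M$ into finitely many non-empty semilinear cells of diameter at most $\varepsilon'$, with $\{p\}$ as one cell. Apply Proposition 2 with tolerance $\varepsilon'$ to a rational point of each cell.

The resulting plan can be used from any position within $\varepsilon'$ of that cell, by pretending to start at the chosen point. Steps do not increase distances, so it is then an $\varepsilon$-plan.

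Let $Z$ be the union of the cells with answer (R). If $p\in Z$, then Reach secures $\pi$. Otherwise define $\pi'$ by giving level $k-2$ to all positions in $Z\cup\pi^{-1}(k)$ and leaving the rest unchanged.

By induction, some player secures $\pi'$ from $p$ with tolerance $\varepsilon'$. Let $\Lambda'$ be the level that his plan reports for $\pi'$, and let $C$ bound all constants obtained so far. We modify his plan, keeping the original and modified plays identical up to the modification.

**Case 1: the player is Reach.** Let $S$ be the event that the plan reports a position in $Z\cup\pi^{-1}(k)$. If the report is in $Z$, Reach continues with the (R) plan of its cell. Otherwise he keeps the report.

Then $\mathbb P(S)\le C\,\mathbb P(\Lambda=k)$, and $\Lambda=\Lambda'$ outside $S$. A level $\ell$ that Reach dislikes is below $k$, so $\mathbb P(S)\le C\,\mathbb P(\Lambda>\ell)$. Moreover,

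$$\mathbb P(\Lambda=\ell)\le\mathbb P(\Lambda'=\ell)+\mathbb P(S)\le C\big(\mathbb P(\Lambda>\ell)+\mathbb P(S)+1/N\big)+\mathbb P(S). \tag{8}$$

This gives (2) with constant $3C^2$.

**Case 2: the player is Safe.** Let $S$ be the event $\Lambda'=k-2$. Outside $S$ he keeps the report, so $\Lambda=\Lambda'\ne k$ there.

If $S$ occurs before any step, he uses the (S) plan of $p$ instead. Otherwise let $q$ be the position one step before the stop. It lies within $\varepsilon'$ of a cell with answer (S).

- If $q$ belongs to Safe, he knows at $q$ that his next step would cause $S$. He starts the (S) plan of that cell at $q$ instead.
- Otherwise he treats the step just taken as the first step of that plan. This is possible because the plan makes at least one step.

Conditioning on one random outcome increases a probability by a factor of at most $1/\mu$, with $\mu$ as in Appendix D. Hence $\mathbb P(\Lambda=k)\le C/(\mu N)$.

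Every other level $\ell$ that Safe dislikes is at most $k-2$. By (2) for $\pi'$,

$$\mathbb P(S)\le C\big(\mathbb P(\Lambda'=k-1)+1/N\big)\le C\big(\mathbb P(\Lambda>\ell)+1/N\big).$$

Inequality (8) holds for such $\ell$ as before. So Safe secures $\pi$ with constant $3C^2/\mu$. ∎

## F Proof of Lemma 5

**Choosing the colourings.** In the Yes case, put $i=0$ and $U=X$. Let $P_s$ be the proposal of a positional winning strategy at $s$, and put $E_s=P_s$.

In the No case, put $i=1$ and let $U\ne\emptyset$ be the winning region of player 1. For $s\in U$, let $E_s$ be the set of answers that his positional winning strategy gives to legal proposals at $s$. Let $P_s$ be the complement of $E_s$ in $X\times\{\Omega(s),\dots,m\}$. This proposal is illegal, since otherwise his answer would lie in both sets.

Write $\lambda_s=\lambda_{s,P_s}$. In both cases the following hold for $s\in U$.

1. $\mathrm{win}(s,\lambda_s)=i$.
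2. Regard each $(y,j)\in E_s$ as an edge from $s$ to $y$ with priority $j$. These edges stay in $U$, and player $i$ wins every infinite path formed by them.
3. $\lambda_s(y)-1$ is the largest $j\in\{\Omega(s),\dots,m\}$ such that "$(y,j)\in E_s$ if and only if $j\not\equiv i$". If there is no such $j$, then $\lambda_s(y)=\Omega(s)$.

**The strategy.** Let $C$ bound the finitely many constants from Proposition 3. Choose an integer $N_0\ge\max\{C,4/h\}$ and a summary $s_0\in U$. The play starts at the vertex of $s_0$. In the Yes case this can be any vertex.

Block $n$ begins at time $t_n$, where $t_0=0$. In it, player $i$ follows a plan securing the colouring of $\lambda_{s_n}$, from the starting position of $s_n$ and at scale $N_n=N_0+t_n$. The summary of the report is $s_{n+1}$. If $s_{n+1}\notin U$, he continues arbitrarily.

This strategy is pure. It is also computable. At each scale there are finitely many choices of moves, stopping rule and reported summaries. Their validity is decidable, and (2) need only be checked against the finitely many pure opposing strategies of the same duration.

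**The annotation is accurate.** Suppose all $s_n$ lie in $U$. Let $\gamma_n$ be the last component of $s_n$, and put $\zeta=h^2/9$.

Let $x$ be the vector of the position at which block $n$ stops. Then $|x|=N_{n+1}/N_n$. The definition of a plan gives

$$1+h/2\le1+h-\zeta\le N_{n+1}/N_n\le1+h+\zeta+1/N_n\le1+3h/2 .$$

The reported vector is within $\zeta$ of $x$, so its normalisation is within $2\zeta$ of $x/|x|$. Thus $\big|\gamma_{n+1}-x/|x|\big|\le3\zeta$.

The block applies the same affine map to $c_{t_n}$ and to $N_n\gamma_n$, producing $c_{t_{n+1}}$ and $N_nx$. Therefore $e_n=|c_{t_n}-N_n\gamma_n|$ satisfies $e_0=N_0$ and $e_{n+1}\le e_n+3\zeta N_{n+1}$. Summing the geometric series gives

$$e_n\le N_0+9\zeta N_n/h=N_0+hN_n .$$

Since $N_n/t_n\to1$, the annotation by $\gamma_0,\gamma_1,\dots$ is accurate. By construction, it belongs to $\mathcal L$ exactly when the largest priority $\Omega(s_n)$ occurring infinitely often is even.

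**Staying in $U$.** For $i=0$ there is nothing to prove. For $i=1$, every $y\notin U$ has the top level $\lambda_s(y)=m+1$, which is even. By (2), the probability of ever leaving $U$ is at most

$$\sum_n\frac{C}{N_0(1+h/2)^n}\le\frac{3C}{hN_0}.$$

This is arbitrarily small for large $N_0$.

**The parity condition.** Consider runs staying in $U$. Let $I$ be the graph of the transitions $(s_n,s_{n+1})$ that occur infinitely often. It is strongly connected. For a vertex $s$ of $I$, let $\ell(s)$ be the largest level $\lambda_s(y)$ over its edges $(s,y)$ in $I$. Note that $\ell(s)\ge\Omega(s)$.

The sum $\sum_n1/N_n$ is finite. So (2) and Lévy's lemma show that, almost surely, if a level $\ell\not\equiv i$ occurs infinitely often from $s$, then so does a higher level. Hence almost surely $\ell(s)\equiv i$ for all $s$ in $I$.

Let $\ell^*=\max_s\ell(s)$, and suppose that the largest priority in $I$ is not congruent to $i$. Then $\ell^*>\Omega(s)$ for all $s$ in $I$. Property 3 yields two facts.

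- If $\ell(s)=\ell^*$, then some edge $(s,y)$ of $I$ has $(y,\ell^*-1)\in E_s$.
- Otherwise $\Omega(s)\le\ell(s)\le\ell^*-2$, and every edge $(s,y)$ of $I$ has $(y,\ell^*-2)\in E_s$.

By strong connectivity, from any vertex of $I$ we can reach a vertex of the first kind through vertices of the second kind. Repeating this gives an infinite path along the sets $E_s$ whose largest recurring priority is $\ell^*-1\not\equiv i$. This contradicts property 2.

So almost every run staying in $U$ has an accurate annotation that lies in $\mathcal L$ if $i=0$, and outside $\mathcal L$ if $i=1$. By separation, the run lies in $W'$ in the first case and outside $W$ in the second. This proves Lemma 5, and with it Theorem 3. ∎
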